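\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{main}{Theorem~\ref{mainthm}}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{clm}{Claim}
\newtheorem*{clam}{Claim}
\theoremstyle{remark}
\newtheorem*{rmk}{Comment}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\pow}{\mathcal{P}}
\newcommand{\seq}[1]{\langle#1\rangle}
\newcommand{\AD}{\mathrm{AD}}
\newcommand{\DC}{\mathrm{DC}}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\OD}{\mathrm{OD}}
\newcommand{\LSA}{\mathrm{LSA}}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\cat}{{}^\frown}

\begin{document}

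\title{Weak levels of the Wadge hierarchy and $\infty$-Borel codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We define weak levels of the Wadge hierarchy and show that a canonical $\infty$-Borel code can be carried past any weak level. It follows that $\AD+\DC_\R$ makes every set of reals $\infty$-Borel, and hence Ramsey, unless there is an inner model of $\AD_\R+{}$``$\Theta$ is regular'' in which stationarily many $\theta_\alpha$ are the largest Suslin cardinal below $\theta_{\alpha+1}$.
\end{abstract}

\maketitle

\section{Introduction}

This paper adapts the notion of weakness in Cunningham's analysis of scales \cite{C} to the following open problem (see \cite{CJT}, \cite{L}), which is one part of Woodin's question whether $\AD$ implies $\AD^+$.

\begin{question}[Q]
Does $\ZF+\DC_\R+\AD$ imply that every set of reals is $\infty$-Borel?
\end{question}

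We do not settle (Q) outright. In section~\ref{final} we prove that the answer is positive in every universe that omits one very strong kind of inner model. Here $\seq{\theta_\alpha}$ is the Solovay sequence. The Largest Suslin Axiom, $\LSA$, says that $\AD^+$ holds and that there is a largest Suslin cardinal, which lies on the Solovay sequence.

\begin{main}[$\ZF+\DC_\R+\AD$]
Suppose that $A\subseteq\R$ is not $\infty$-Borel. Let $\Delta$ consist of the sets that are $\infty$-Borel in $L(A,\R)$, and let $N=L(\Delta,\R)$. Then
\begin{enumerate}
\item every set in $\Delta$ is Suslin, and $\pow(\R)\cap N=\Delta$;
\item $N\models\AD^++\AD_\R+{}$``$\Theta$ is regular'';
\item in $N$, for stationarily many $\alpha<\Theta$, the sets of Wadge rank less than $\theta_{\alpha+1}$ are the sets of reals of an inner model of $\LSA$ whose largest Suslin cardinal is $\theta_\alpha=\alpha$.
\end{enumerate}
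\end{main}

The closest earlier result is due to Woodin \cite[\S9.1]{W}. It yields a model of $\AD_\R$ from the same hypothesis.

\begin{theorem}[$\ZF+\DC_\R+\AD$]\label{woodin}
Let $\Lambda=\{B\subseteq\R: L(B,\R)\models\AD^+\}$. Then $L(\Lambda,\R)\models\AD^+$. If $\Lambda\neq\pow(\R)$, then $L(\Lambda,\R)\models\AD_\R$.
\end{theorem}

From the related hypothesis that there are divergent models of $\AD^+$, the theory of hod mice gives $\AD_\R+{}$``$\Theta$ is regular'' \cite{S}. Divergent models are also the route by which Sargsyan and Trang reach a model of $\LSA$ \cite[\S10.3]{ST}. Clause (3) goes well beyond a single model of $\LSA$: with ``cofinally'' for ``stationarily'', it is the pattern that the introduction of \cite{ST} conjectures for the universally Baire sets after a supercompact cardinal is collapsed. Our proof uses no mice.

In \cite{C} a real mouse is called weak when, apart from a technical condition, it realizes a $\Sigma_m$ type that none of its proper initial segments realizes. The idea goes back to Steel's weak gaps \cite{St2}. The new type identifies the mouse, so that a generic run of a closed game must rebuild that same mouse. We use a new type in the same way, to identify a level of the Wadge hierarchy. There is no fine structure here, and the Uniform Coding Lemma takes its place. Sections~\ref{weak}--\ref{final}, in order,
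\begin{itemize}
\item define weak levels,
\item explain the plan of the proof,
\item show how to remove a generic real from the definition of a code,
\item analyze the $\infty$-Borel sets when they do not exhaust $\pow(\R)$,
\item prove Theorem~\ref{mainthm}.
\end{itemize}

\subsection*{Preliminaries and notation}

Unless a statement says otherwise, we work in $\ZF+\DC+\AD$. We put $\R={}^\omega\omega$ and identify $\R$ with its countable powers. The letter $d$ ranges over Turing degrees, and $\R_d=\{x:x\le_T d\}$. A set is $\OD_a$ if it is definable from ordinals and the single parameter $a$. The Wadge rank of $B$ is $w(B)$; a set and its complement have the same rank.

Every set of reals has the Baire property, and a wellordered union of meager sets is meager. Every wellorderable set of reals is countable. So if $X$ is a set of ordinals, then generic filters over $L[X]$ exist for all countable posets in $L[X]$.

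Let $\seq{O_n:n\in\omega}$ list the basic clopen sets, with $O_0=\R$. A \emph{code on $\lambda$} is a function $c$ from a nonempty wellfounded tree on the ordinal $\lambda$ into $\omega$. For $s$ in the tree put
\[\B_s(c)=O_{c(s)}\setminus\bigcup\nolimits_\xi\B_{s\cat\xi}(c),\qquad \B(c)=\B_\emptyset(c).\]
The sets $\B(c)$ are the \emph{$\infty$-Borel} sets. We regard codes as sets of ordinals. The statement $x\in\B(c)$ is absolute for transitive models of $\ZF$ containing $c$ and $x$.

We shall use the following known results.

\begin{fact}[\cite{J}, \cite{KSS}, \cite{St1}, \cite{VW}]\label{wadge}
Let $\Lambda\ne\pow(\R)$ be a boldface pointclass containing the open sets and closed under complements, countable unions and real quantifiers. Let $G$ have least Wadge rank outside $\Lambda$, and let $\Gamma=\{B:B\le_WG\}$. Then $\Gamma\cap\check\Gamma=\Lambda$, and exactly one of $\Gamma,\check\Gamma$ has the separation property. The lengths of the prewellorderings in $\Lambda$ are the ordinals below $w(G)$. Also, for every $B$ and $\gamma\le w(B)$, some prewellordering of length $\gamma$ is projective in $B$.
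\end{fact}

\begin{fact}[Coding Lemmas; {\cite[\S3]{KW}}]\label{coding}
Let $\varphi$ map a set of reals into the ordinals, and let $\le$ be the induced prewellordering. Put $Q_\alpha=\varphi^{-1}\{\alpha\}$ and $Q_{<\alpha}=\bigcup_{\gamma<\alpha}Q_\gamma$. Suppose $\emptyset\ne Z_\alpha\subseteq\R$ for each $\alpha\in\operatorname{ran}\varphi$.
\begin{enumerate}
\item Some subset of $\bigcup_\alpha Q_\alpha\times Z_\alpha$ is projective in $\le$ and meets every $Q_\alpha\times Z_\alpha$.
\item There are a real $e$ and a formula $\psi$ of second order arithmetic with two extra predicates such that, for every $\alpha\in\operatorname{ran}\varphi$,
\[\emptyset\ne\{v:\psi(v,e,Q_{<\alpha},Q_\alpha)\}\subseteq Z_\alpha.\]
\end{enumerate}
\end{fact}

If $\le$ has length $\gamma$, then by (1) a union of $\gamma$ sets Wadge reducible to $B$ is projective in $\le$ and $B$. Also, some map of $\R$ onto $\pow(\gamma)$ is definable from $\le$ in $L(\le,\R)$.

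\begin{fact}[Woodin; see \cite{CK}, \cite{L}, and compare {\cite[\S4]{IT}}]\label{LXR}
Let $X$ be a set of ordinals. Every set of reals that is $\OD_X$ in $L(X,\R)$ has an $\OD_X$ code. In particular, all sets of reals in $L(X,\R)$ are $\infty$-Borel.
\end{fact}

\begin{fact}[Woodin; see \cite{CK}, \cite{L}, {\cite[\S9.1]{W}}]\label{plus}
Let $M$ be an inner model containing $\R$.
\begin{enumerate}
\item If every set of reals in $M$ is Suslin in $V$, then $M\models\AD^+$.
\item If $M\models\AD^++V=L(\pow(\R))$ and $X\in M$ is a set of ordinals, then in $M$ every $\OD_X$ set of reals has an $\OD_X$ code.
\item If $M\models\AD^+$, then the Suslin co-Suslin sets of $M$ are closed under real quantifiers. If the supremum of their Wadge ranks is less than $\Theta^M$, then it is the largest Suslin cardinal of $M$.
\end{enumerate}
\end{fact}

\section{Weak levels}\label{weak}

In this section $N$ is an inner model containing $\R$, and $\kappa=\Theta^N$.

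\begin{definition}
A \emph{covering of $P\subseteq\R$ over $N$} is an increasing sequence $\seq{P_\alpha:\alpha<\kappa}$ of sets in $N$, continuous at limits and with union $P$, such that for each $\alpha$ the sequence $\seq{P_\gamma:\gamma\le\alpha}$ is $\OD_{P_\alpha}$ in $N$.
\end{definition}

Neither $P$ nor the whole covering has to belong to $N$.

\begin{definition}
Given a covering, the \emph{type of the real $u$ at level $\alpha$} is
\[\tp_\alpha(u)=\{\vartheta\in\Sigma_2: N\models\vartheta(P_\alpha,u)\},\]
which we view as a real. The level $\alpha$ is \emph{weak} if there is a $u$ such that $\tp_\alpha(u)\ne\tp_\gamma(u)$ for all $\gamma<\alpha$. Otherwise $\alpha$ is \emph{strong}.
\end{definition}

The next lemma is a version of Martin's argument that there are no new scales at the end of a strong gap (see \cite{St2}). Let
\[H_\alpha=\{(u,y):(\forall\gamma<\alpha)\ y\not\le_T\tp_\gamma(u)\}.\]
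The set $\{\tp_\gamma(u):\gamma<\alpha\}$ is countable, so every section of $H_\alpha$ is nonempty.

\begin{lemma}\label{strong}
Suppose that $\alpha$ is strong and that $H_\alpha$ is projective in $P_\alpha$. Then no function uniformizing $H_\alpha$ is ordinal definable in $N$ from $P_\alpha$ and a real.
\end{lemma}

\begin{proof}
Suppose otherwise. Choose $u$ so that $H_\alpha$ is definable in second order arithmetic from $P_\alpha$ and $u$, and so that some uniformization is $\OD_{P_\alpha,u}$ in $N$. Let $F$ be the uniformization with the least such definition, where definitions are taken over the levels $V_\xi^N$ and ordered first by $\xi$. The statement $F(u)(n)=m$ is $\Sigma_2$ over $N$ in $P_\alpha$ and $u$, uniformly in $n,m$. Hence $F(u)\le_T\tp_\alpha(u)$. But $\tp_\alpha(u)=\tp_\gamma(u)$ for some $\gamma<\alpha$, and so $(u,F(u))\notin H_\alpha$.
\end{proof}

\section{The main idea behind the proof of Theorem~\ref{mainthm}}

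Suppose that $V=L(A,\R)$ and that the class $\Delta$ of $\infty$-Borel sets is not $\pow(\R)$. We shall find a set $P\notin\Delta$ with a covering by sets $P_\alpha\in\Delta$. Each $P_\alpha$ has a code that is ordinal definable from $A$ and some real. If a single real $z$ served for all $\alpha$, then the codes could be joined into a code for $P$. So we try to find such a $z$, and examine what must go wrong.

Assume that $P_\alpha$ has an $\OD_{A,z}$ code and that we want one for a later $P_\beta$. Let $Z_\alpha$ be the set of reals $v$ for which $P_\beta$ has an $\OD_{A,v}$ code. We cannot expect to define a member of $Z_\alpha$. It is enough, however, to have a canonical code for a nonempty \emph{subset} of $Z_\alpha$. Generic members of that subset give codes for the same set $P_\beta$, and these codes can be merged. This step corresponds to the generic run in \cite{C}.

Weakness supplies the subset. The pairs $(u,\tp_\alpha(u))$ that are new at $\alpha$ act as names for $\alpha$. Distinct levels have disjoint sets of names, and the names for $\alpha$ are definable from $P_\alpha$. The Uniform Coding Lemma then gives one real which, at every weak level, converts the set of names into a nonempty subset of $Z_\alpha$.

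So the weak levels cannot contain a club, and Lemma~\ref{strong} turns the strong levels into models of $\LSA$. Most of the work lies in producing the covering and in showing that $L(\Delta,\R)\models\AD^+$.

\section{Generic reals and codes}

The first two lemmas are variants of standard constructions of Woodin.

\begin{lemma}\label{limit}
Suppose that $c_d$ is an $\OD_{a,d}$ code for each $d$ in a cone. Then the ultraproduct $c=[d\mapsto c_d]$ by the cone measure is an $\OD_a$ code, and $x\in\B(c)$ if and only if $x\in\B(c_d)$ for a cone of $d$.
\end{lemma}

\begin{proof}
By $\DC$ the ultraproduct of the models $L[c_d,x]$ is wellfounded. These models are uniformly wellordered, so \L o\'s's theorem holds. Thus $c$ is a code and the equivalence is true. Let $c_d$ be the $o(d)$-th $\OD_{a,d}$ set. Then $c$ is definable from $a$ and the ordinal $[o]$, since any function representing $[o]$ gives the same ultraproduct.
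\end{proof}

Note that the function $d\mapsto c_d$ need not be $\OD_a$.

\begin{lemma}\label{restrict}
Let $c$ be a code and $\sigma\subseteq\R$. For each node $s$ put $\bar s=\B_s(c)\cap\sigma$ and $J_s=\{\overline{s\cat\xi}: s\cat\xi\text{ is a node}\}$. Let $I$ be the set of all $\bar s$, and $J$ the set of all $J_s$. There is a code $c^\sigma$, definable from $c$ and $\sigma$, such that
\begin{enumerate}
\item $\B(c)\cap\sigma\subseteq\B(c^\sigma)$;
\item $\B(c^\sigma)\subseteq\B(c)$ holds in $V$ and in all its generic extensions;
\item $c^\sigma$ is a code on an ordinal of cardinality $\max(\omega,|I|,|J|)$.
\end{enumerate}
If $\sigma$ is countable, then so is this ordinal.
\end{lemma}

\begin{proof}
The sets $I$ and $J$ inherit wellorderings from the nodes. For $i\in I$, let $s_i$ be the first node of least rank with $\overline{s_i}=i$. By recursion on the rank of $s_i$, let
\[C_i=O_{c(s_i)}\setminus\bigcup\{C_j:j\in J_{s_i}\}.\]
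By induction, $C_i\cap\sigma=i$. Let $K$ be the set of $x$ such that, for every node $s$,
\[x\in C_{\bar s}\iff x\in O_{c(s)}\setminus\bigcup\{C_j:j\in J_s\}.\]
The condition for $s$ depends only on $(c(s),\bar s,J_s)\in\omega\times I\times J$. So the description of $K\cap C_{\bar\emptyset}$ unfolds into a code $c^\sigma$ satisfying (3). Since $\sigma\subseteq K$, (1) holds. If $x$ satisfies the displayed conditions, in $V$ or in an extension, then induction on the rank of $s$ gives $x\in C_{\bar s}\iff x\in\B_s(c)$. This proves (2).

Finally, a wellorderable family of subsets of a countable set is countable. When $\sigma$ is countable, this applies first to $I$ and then to $J$.
\end{proof}

\begin{lemma}\label{generic}
Let $0<\gamma<\omega_1$. If $B$ has an $\OD_{a,g}$ code for every surjection $g\colon\omega\to\gamma$, then $B$ has an $\OD_a$ code.
\end{lemma}

\begin{proof}
For $g\in{}^\omega\gamma$, let $f_\eta(g)$ be the $\eta$-th $\OD_{a,g}$ set of ordinals. The surjections are comeager. So there are $\eta$ and $p\in{}^{<\omega}\gamma$ such that $f_\eta(g)$ is a code for $B$ for comeager many $g\supseteq p$. Let
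\[X=\{(q,\xi):\xi\in f_\eta(g)\text{ for comeager many }g\supseteq q\},\]
and put $X^g=\{\xi:\exists n\,(g{\restriction}n,\xi)\in X\}$. The set $X$ is $\OD_a$. For each $\xi$, the sets $X^g$ and $f_\eta(g)$ disagree about $\xi$ for only meager many $g$. Hence $X^g=f_\eta(g)$ on a comeager set. So $x\in B$ if and only if, for comeager many $g\supseteq p$, $X^g$ is a code and $x\in\B(X^g)$. This defines $B$ in $L(X,\R)$, and Fact~\ref{LXR} applies.
\end{proof}

\begin{lemma}\label{merge}
Suppose that $Y\ne\emptyset$ has an $\OD_a$ code, and that $B$ has an $\OD_{a,v}$ code for every $v\in Y$. Then $B$ has an $\OD_a$ code.
\end{lemma}

\begin{proof}
Let $c$ be an $\OD_a$ code for $Y$, and let $d$ be any degree with $Y\cap\R_d\ne\emptyset$. Then $c^{\R_d}$ is a code on some $\gamma<\omega_1$ for a nonempty subset of $Y$. A surjection $g\colon\omega\to\gamma$ turns it into an ordinary Borel code, and so into a tree on $\omega\times\omega$ projecting to that subset. The leftmost branch gives an $\OD_{a,d,g}$ member of $Y$. Hence $B$ has an $\OD_{a,d,g}$ code. By Lemma~\ref{generic} it has an $\OD_{a,d}$ code. This holds on a cone, so Lemma~\ref{limit} finishes the proof.
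\end{proof}

\section{The pointclass of $\infty$-Borel sets}\label{structure}

Throughout this section $V=L(A,\R)$, where $A$ is not $\infty$-Borel. Thus every set is ordinal definable from $A$ and a real.

Let $\Delta$ be the class of $\infty$-Borel sets. It is closed under countable unions by $\DC$, and under real quantifiers by Fact~\ref{LXR}. Let $G$ have least Wadge rank outside $\Delta$, let $\kappa=w(G)$, and let $\Gamma=\{B:B\le_WG\}$. By Fact~\ref{wadge}, after replacing $G$ by its complement if necessary, $\check\Gamma$ has the separation property and there are disjoint $A_0,A_1\in\Gamma$ that no set in $\Delta$ separates.

Let $\seq{K_u:u\in\R}$ be the sections of a universal analytic set, and put
\[W=\{u:K_u\subseteq A_0\cup A_1\}.\]
If $K\subseteq A_0\cup A_1$ is analytic, then $K\cap A_0\in\Delta$. Indeed, if $K=f[\R]$ with $f$ continuous, then $f^{-1}(A_0)\in\Gamma\cap\check\Gamma$.

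\begin{lemma}\label{bounded}
If $E\in\Delta$ and $E\subseteq A_0\cup A_1$, then $E\cap A_0\in\Delta$.
\end{lemma}

\begin{proof}
Let I play $u$ and II play $v$. Player II wins if $u\notin W$ or $K_u\cap A_0$ has an $\OD_{A,u,v}$ code. Suppose that I has a winning strategy $\sigma$. Then $K=\bigcup_vK_{\sigma(v)}$ is an analytic subset of $A_0\cup A_1$, so $K\cap A_0$ has an $\OD_{A,v}$ code for some $v$. This $v$ defeats $\sigma$. Hence II has a winning strategy $z$, and $K_u\cap A_0$ has an $\OD_{A,z,u}$ code for all $u\in W$.

Let $c$ be a code for $E$. Given $d$, let $c^{\R_d}$ be a code on $\gamma<\omega_1$, and put $E_d=\B(c^{\R_d})$. From $c$, $d$ and any surjection $g\colon\omega\to\gamma$ we can define a $u\in W$ with $K_u=E_d$. By Lemma~\ref{generic}, $E_d\cap A_0$ has an $\OD_{A,z,c,d}$ code. Since $E\cap\R_d\subseteq E_d\subseteq E$, Lemma~\ref{limit} gives a code for $E\cap A_0$.
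\end{proof}

\begin{lemma}\label{measurable}
There is a normal measure on $\kappa$.
\end{lemma}

\begin{proof}
For $u\in W$ let $|u|=w(K_u\cap A_0)$. If $E\subseteq W$ is in $\Delta$, then $\sup_{u\in E}|u|<\kappa$, by Lemma~\ref{bounded} applied to $\bigcup_{u\in E}K_u$.

The ordinals $|u|$ are cofinal in $\kappa$. To see this, let $B\in\Delta$, and consider the game in which I plays $x$, II plays $y$, and II must have $y\in A_0$ when $x\in B$ and $y\in A_1$ when $x\notin B$. If $\sigma$ won for I, then $\sigma^{-1}(B)$ would separate $A_1$ from $A_0$. So II wins, and her strategy reduces $B$ to $K\cap A_0$, where $K$ is its range.

We now use Solovay's game. Given $X\subseteq\kappa$, I plays a real coding $\seq{u_0,u_2,\dots}$ and II plays a real coding $\seq{u_1,u_3,\dots}$. If some $u_i\notin W$, the owner of the least such $i$ loses. Otherwise II wins just in case $\sup_i|u_i|\in X$. Call a strategy for either player \emph{safe} if its owner is never the first to leave $W$. Put $X\in U$ if there is a safe strategy all of whose runs inside $W$ have $\sup_i|u_i|\in X$. By determinacy, $U$ contains $X$ or $\kappa\setminus X$.

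Let $X_\xi\in U$ for $\xi<\gamma$, where $0<\gamma<\kappa$. Fact~\ref{coding} gives a set $Z\in\Delta$ of safe strategies that includes a witness for each $X_\xi$. Start with any $w_0\in W$ and $E_0=\{w_0\}$. Given $E_n\subseteq W$ in $\Delta$, choose $w_{n+1}\in W$ with $|w_{n+1}|>\sup_{u\in E_n}|u|$. Form $E_{n+1}$ by adding to $E_n$ the real $w_{n+1}$ and every $u_n$ that a strategy in $Z$ itself plays in a run with $u_0,\dots,u_{n-1}\in E_n$. Then $E_{n+1}\subseteq W$ and $E_{n+1}\in\Delta$.

Against a strategy in $Z$, let the opponent play $u_j=w_{j+1}$ at each of his indices. By induction $u_j\in E_{j+1}$ for all $j$, so $\sup_j|u_j|=\sup_n|w_n|$. This ordinal exceeds $|w_0|$ and lies in every $X_\xi$. Thus $U$ is a $\kappa$-complete ultrafilter of unbounded sets. By $\DC$ it projects to a normal measure.
\end{proof}

We next decompose $G$. The game used is Van Wesep's game for the reduction property \cite{VW}.

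\begin{lemma}\label{cover}
There are sets $D(x)\in\Delta$, for $x\in G$, such that $x\in D(x)$, the ranks $w(D(x))$ are cofinal in $\kappa$, and for each $\alpha<\kappa$ the set
\[P_\alpha=\{(x,x'):x\in G,\ w(D(x))<\alpha,\ x'\in D(x)\}\]
belongs to $\Delta$.
\end{lemma}

\begin{proof}
Let I play $(x_0,x_1)$ and II play $y$. Player II wins if $x_0,x_1\notin G$, or if $y\in A_i$ and $x_i\in G$ for some $i$. Suppose $y\mapsto(\sigma_0(y),\sigma_1(y))$ wins for I. Then the sets $\sigma_i^{-1}(\R\setminus G)$ are disjoint members of $\check\Gamma$, and the $i$-th contains $A_i$. Separating them would separate $A_0$ from $A_1$. So II has a winning strategy $\tau$. For $x\in G$ let
\[D(x)=\{x':\tau(x,x')\in A_1\text{ or }\tau(x',x)\in A_0\}.\]
Then $D(x)\subseteq G$, and
\begin{equation}
x'\in D(x)\text{ or }x\in D(x'),\quad\text{for all }x,x'\in G.\tag{$*$}
\end{equation}
In particular $x\in D(x)$. If $E\subseteq G$ is in $\Delta$, then $\tau[E\times\R]\cup\tau[\R\times E]$ is a subset of $A_0\cup A_1$ in $\Delta$. By Lemma~\ref{bounded}, the set $P(E)=\{(x,x'):x\in E,\ x'\in D(x)\}$ is in $\Delta$.

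Fix $\alpha<\kappa$, a set $B$ of rank $\alpha$, and a continuous $f$ with $B=f^{-1}(G)$. Let $E=\bigcup\{D(x'):x'\in f[B]\}$. Then $E\in\Delta$ and $E\subseteq G$, so $G\setminus E\ne\emptyset$. If $x\in G\setminus E$, then $f[B]\subseteq D(x)$ by $(*)$. Hence $B=f^{-1}(D(x))$ and $w(D(x))\ge\alpha$. It follows that the ranks are cofinal and that
\[P_\alpha=\{(x,x')\in P(E):w(D(x))<w(B)\}.\]
This set is projective in $P(E)$ and $B$.
\end{proof}

For a set of ordinals $X$, let $\A(X)$ be the family of sets with $\OD_X$ codes. The next proof resembles Jech's argument that no countably generated complete Boolean algebra has weakly compact size.

\begin{lemma}\label{few}
For every set of ordinals $X$ we have $|\A(X)|<\kappa$. Moreover, there is an $\eta<\kappa$ such that $c^\R$ is a code on $\eta$ for every $\OD_X$ code $c$.
\end{lemma}

\begin{proof}
Define sets $B_\alpha$ recursively for as long as possible. At stage $\alpha$, take the least pair $(n_\alpha,Y_\alpha)$ such that $Y_\alpha\subseteq\alpha$ is $\OD_X$ and
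\[B_\alpha=O_{n_\alpha}\setminus\bigcup\nolimits_{\xi\in Y_\alpha}B_\xi\]
differs from all earlier $B_\xi$. If the recursion halts, then induction on nodes shows that it has listed $\B_s(c)$ for every $\OD_X$ code $c$ and every $s$.

Suppose it runs for $\kappa$ stages. By normality there are $n$, $Y\subseteq\kappa$ and a measure one set $S$ such that $n_\alpha=n$ and $Y_\alpha=Y\cap\alpha$ for $\alpha\in S$. Then $\seq{B_\alpha:\alpha\in S}$ is strictly decreasing, so it induces a prewellordering of length $\kappa$. This prewellordering lies in $L(X',\R)$, where $X'$ codes $S$ and $\seq{(n_\alpha,Y_\alpha):\alpha<\kappa}$. So it is in $\Delta$, contrary to Fact~\ref{wadge}.

Since $\kappa$ is measurable, $\A(X)$ has fewer than $\kappa$ subsets that are $\OD_X$. Lemma~\ref{restrict}(3) now gives $\eta$.
\end{proof}

\begin{lemma}\label{newreal}
For every set of ordinals $X$ there is a code $c$ such that, for a cone of reals $u$, some real of $L[X,c,u]$ is not in $L[X,u]$.
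\end{lemma}

\begin{proof}
By Lemma~\ref{few} and the regularity of $\kappa$, some $B=\B(c)$ has larger rank than all members of $\A(X)$. Suppose that $c$ fails. By Turing determinacy there is a $z$ such that $L[X,c,u]$ and $L[X,u]$ have the same reals whenever $z\le_Tu$. We shall show that $B$ is a section of a member of $\A(X)$, which is a contradiction.

Fix $d$ with $z\in\R_d$. The Vop\v enka poset of nonempty $\OD_{X,d}$ subsets of $\R_d$ is countable. Copy it onto an ordinal $\gamma<\omega_1$, and let $k$ be an $\OD_{X,d}$ bounded subset of $\omega_1$ coding the copy and its name for the generic real. By Vop\v enka's theorem, for each $x\in\R_d$ the real $z\oplus x$ lies in a generic extension of $L[X,k]$ by this poset. Put $M=L[X,k,z]$. Passing to the quotient, each $x\in\R_d$ lies in a generic extension of $M$ by a poset on a subset of $\gamma$.

\begin{clam}
$M$ and $M'=L[X,k,z,c]$ have the same bounded subsets of $\omega_1^V$.
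\end{clam}

\begin{proof}[Proof of Claim]
Let $b\in M'$, with $b,k\subseteq\delta<\omega_1$. Let $g$ be $\Col(\omega,\delta)$-generic over $M'$. There is a real $u\ge_Tz$ with $M[g]=L[X,u]$ and $M'[g]=L[X,c,u]$. So $g^{-1}[b]\in M[g]$, and $b\in M[g]$. Taking two mutually generic $g$ gives $b\in M$.
\end{proof}

Consider the triples $(\mathbb P,\dot x,p)\in M$ in which $\mathbb P$ is a poset on a subset of $\gamma$, $\dot x$ is a nice name for a real, and $p\in\mathbb P$. There are countably many of them. Let $\Phi$ be the set of those for which $p\Vdash\dot x\in\B(c)$ over $M'$. By the Claim, $\Phi\in M$, and each $M$-generic filter on such a $\mathbb P$ is $M'$-generic. Hence
\[B_d=\{\dot x^g:(\mathbb P,\dot x,p)\in\Phi,\ g\subseteq\mathbb P\text{ is $M$-generic},\ p\in g\}\]
satisfies $B\cap\R_d\subseteq B_d\subseteq B$.

Let $\Phi$ be the $\eta$-th element of $L[X,k,z]$. Keeping $\eta$ fixed and replacing $z$ by a variable, we obtain a set $B_d^*\subseteq\R^2$, ordinal definable from $X,k$ in $L(X,k,\R)$, whose $z$-section is $B_d$. By Fact~\ref{LXR} it has an $\OD_{X,d}$ code. Lemma~\ref{limit} gives a member of $\A(X)$ whose $z$-section is $B$.
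\end{proof}

\begin{theorem}\label{suslin}
Every $B\in\Delta$ is $\lambda$-Suslin for some $\lambda<\kappa$.
\end{theorem}

\begin{rmk}
The plan of deriving a Suslin representation from a Kunen--Martin bound at a closure point of countable cofinality is due to Becker and Woodin (see \cite{B}, \cite{L}). Claim~\ref{hechler} below is Hathaway's lemma on coding into Hechler generics (see \cite{FH}).
\end{rmk}

\begin{proof}[Proof of Theorem~\ref{suslin}]
Using $\DC$, choose sets of ordinals $X_n$ and increasing infinite ordinals $\lambda_n<\kappa$ so that
\begin{enumerate}
\item[(a)] $B\in L(X_0,\R)$ and $X_n\in L[X_{n+1}]$;
\item[(b)] for a cone of $u$, some real of $L[X_{n+1},u]$ is not in $L[X_n,u]$;
\item[(c)] $c^\R$ is a code on $\lambda_{n+1}$ for every $\OD_{X_n}$ code $c$;
\item[(d)] $L(X_n,\R)$ contains surjections $\rho_n\colon\R\to{}^{<\omega}\lambda_n$ and $\pi_n\colon\R\to\pow({}^{<\omega}\lambda_n)$, and each set $\{y:s\in\pi_n(y)\}$ has a code in $L[X_n]$.
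\end{enumerate}
Lemmas~\ref{newreal} and~\ref{few} provide (b) and (c). For (d), start with a code $b$ for a prewellordering of length $\lambda_n$, and define $\rho_n,\pi_n$ from $b$ in $L(b,\R)$. By Fact~\ref{LXR} each $\{y:s\in\pi_n(y)\}$ has an $\OD_b$ code, and we put the sequence of least such codes into $X_n$.

Let $\lambda=\sup_n\lambda_n$ and $\Lambda=\bigcup_n\pow(\R)\cap L(X_n,\R)$. Let $\Sigma$ consist of the projections of countable intersections of sets in $\Lambda$. The class $\Sigma$ is closed under continuous preimages, projections, and countable unions and intersections.

\begin{clm}\label{km}
Every wellfounded relation $\prec$ in $\Sigma$ has rank less than $\lambda^+$.
\end{clm}

\begin{proof}[Proof of Claim~\ref{km}]
By Fact~\ref{LXR} there are a real $z$ and codes $b_n$, each ordinal definable from some $X_m$, such that
\[x'\prec x\iff\exists y\,\forall n\ (z,x',x,y)\in\B(b_n).\]
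For a sequence $Y$ of codes, call $\seq{(x_i,y_i):i\in\omega}$ a \emph{$Y$-chain} if $(z,x_{i+1},x_i,y_i)\in\B(Y(n))$ for all $i,n$.

Let $Y_d=\seq{b_n^{\R_d}:n\in\omega}$. It is hereditarily countable, and $V$ contains no $Y_d$-chain. So $L[Y_d,z]$ satisfies that collapsing the transitive closure of $Y_d$ adds no $Y_d$-chain. Let $Y=[d\mapsto Y_d]$. By \L o\'s's theorem, $L[Y,z]$ satisfies the same statement about $Y$. Once $Y$ is countable, the existence of a $Y$-chain is a $\Sigma^1_1$ statement. Hence no generic extension of $V$ contains a $Y$-chain.

By Lemma~\ref{limit}, $Y(n)$ is ordinal definable from some $X_m$, and $\B(Y(n))=\B(b_n)$ in $V$. Put $Y^*(n)=Y(n)^\R$. By (c) these are codes on $\lambda$. By Lemma~\ref{restrict} they define the same sets in $V$, and no generic extension of $V$ contains a $Y^*$-chain.

Let $g$ be $\Col(\omega,\lambda)$-generic over $V$. In $V[g]$, the relation defined from $Y^*$ and $z$ extends $\prec$ and has no infinite descending sequence. It is $\Sigma^1_1$ in a real of $L[Y^*,z][g]$. Its Kunen--Martin tree is therefore a countable wellfounded tree in that model, and the rank of this tree bounds the rank of $\prec$. Finally, $\omega_1^{L[Y^*,z][g]}=(\lambda^+)^{L[Y^*,z]}\le\lambda^+$.
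\end{proof}

For a real $y$, let $U_y$ be the tree of those $s\in{}^{<\omega}\lambda$ all of whose initial segments lie in $\bigcup_n\pi_n((y)_n)$. Every tree on $\lambda$ has this form. Let $\WF=\{y:U_y\text{ is wellfounded}\}$.

\begin{clm}\label{wf}
$\WF\notin\Sigma$.
\end{clm}

\begin{proof}[Proof of Claim~\ref{wf}]
Consider the triples $(y,n,v)$ with $y\in\WF$ and $\rho_n(v)\in U_y$. Put $(y,n,v)\prec(y,n',v')$ when $\rho_n(v)$ properly extends $\rho_{n'}(v')$. This relation is wellfounded and has rank at least $\lambda^+$. If $\WF$ were in $\Sigma$, then $\prec$ would be too.
\end{proof}

Define $F\colon\R\to\R$ by letting $(F(u))_n$ be the least real of $L[X_{n+1},u]$ outside $L[X_n,u]$, or zero if there is none. The graph of $F$ is in $\Sigma$. By (b), $F(u)\notin\bigcup_nL[X_n,u]$ for a cone of $u$.

Split $\omega$ recursively into infinite sets $I_j$. For a real $y$, let $S_j(y)$ be the set of integers coding some $y{\restriction}m$ with $m\in I_j$, and let $S(y)=\bigcup_jS_j(y)$. Every infinite subset of $S(y)$ computes $y$. Given $g\in\R$, go through the entries of $g$ in order and write down $j$ each time an entry lies in $S_j(y)$. Call the resulting sequence $\Psi(g,y)$. Then
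\[B^*=\{(u,g):\Psi(g,F(u))\in B\}\in\Sigma.\]
By Claim~\ref{wf}, $\WF\not\le_WB^*$. So Wadge's lemma gives a continuous $\tau$ such that
\[(u,g)\in B^*\iff U_{\tau(u,g)}\text{ is illfounded}.\]
Fix a $u$ that computes a code for $\tau$ and for which $y=F(u)$ lies in none of the models $M_n=L[X_n,u]$.

A \emph{Hechler tree} is a tree on $\omega$ with a stem, such that every node extending the stem has cofinitely many immediate successors. Let $\mathbb D_n$ be the set of Hechler trees in $M_n$, ordered by inclusion.

\begin{clm}\label{hechler}
Let $p$ be any Hechler tree, and let $D\in M_n$ be dense in $\mathbb D_n$. There are $q\in D$ and a Hechler tree $p'\subseteq p\cap q$ whose stem extends that of $p$ by entries outside $S(y)$.
\end{clm}

\begin{proof}[Proof of Claim~\ref{hechler}]
In $M_n$, give rank $0$ to the stems of members of $D$. Give $s$ rank at most $\beta$ if infinitely many $s\cat k$ have rank less than $\beta$. If some $s$ had no rank, there would be a tree in $\mathbb D_n$ with stem $s$ and no ranked node extending $s$. That tree would have no extension in $D$. So every $s$ has a rank.

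Suppose that $s\in p$ extends the stem of $p$ and has positive rank. The set of $k$ such that $s\cat k$ is in $p$ and has smaller rank is infinite. It belongs to $M_n$, because $p$ excludes only finitely many $k$. So it is not contained in $S(y)$. In finitely many steps we can therefore pass from the stem of $p$ to the stem $s$ of some $q\in D$, staying in $p$ and avoiding $S(y)$. Let $p'=p\cap q$.
\end{proof}

Let $\seq{D_i:i\in\omega}$ list, for all $n$ together, the dense subsets of $\mathbb D_n$ that lie in $M_n$. Define Hechler trees $p_t$ for $t\in{}^{<\omega}\omega$, starting with $p_\emptyset={}^{<\omega}\omega$. Given $p_t$, apply Claim~\ref{hechler} to $p_t$ and $D_{|t|}$ to get $p_t'$. Obtain $p_{t\cat j}$ from $p_t'$ by lengthening the stem by one entry from $S_j(y)$.

For $x\in\R$, let $g_x$ be the union of the stems of the $p_{x\restriction i}$. Then $\Psi(g_x,y)=x$. For each $n$, the set $\{q\in\mathbb D_n:\exists i\ p_{x\restriction i}\subseteq q\}$ is an $M_n$-generic filter with generic real $g_x$. By (d), for each $s\in{}^{<\omega}\lambda_n$ the conditions deciding whether $s\in\pi_n((\tau(u,\dot g))_n)$ form one of the sets $D_i$. So the truth of this statement for $g_x$ depends only on $x{\restriction}i$. Consequently $\{x:s\in U_{\tau(u,g_x)}\}$ is open for each $s$. Since
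\[x\in B\iff(\exists f\in{}^\omega\lambda)(\forall m)\ f{\restriction}m\in U_{\tau(u,g_x)},\]
the set $B$ is $\lambda$-Suslin.
\end{proof}

\begin{corollary}\label{model}
Let $N=L(\Delta,\R)$. Then $\pow(\R)\cap N=\Delta$, $\Theta^N=\kappa$, and $N$ satisfies $\AD^++\AD_\R+{}$``$\Theta$ is regular''.
\end{corollary}

\begin{proof}
If $B\in\Delta$, then $\pow(\R)\cap L(B,\R)\subseteq\Delta$ by Fact~\ref{LXR}. So $L(B,\R)\models\AD^+$ by Theorem~\ref{suslin} and Fact~\ref{plus}(1). Conversely, all sets of reals in an inner model of $\AD^+$ containing $\R$ are $\infty$-Borel. Thus $\Delta$ is the class in Theorem~\ref{woodin}. So $N\models\AD^++\AD_\R$, and hence $\pow(\R)\cap N=\Delta$. Fact~\ref{wadge} gives $\Theta^N=\kappa$, which is regular by Lemma~\ref{measurable}.
\end{proof}

\section{Weak levels and codes}\label{final}

We keep the hypotheses and notation of section~\ref{structure} for one more theorem. Let $P_\alpha$ be as in Lemma~\ref{cover}, and let $P_\kappa=\bigcup_{\alpha<\kappa}P_\alpha$. The domain of $P_\kappa$ is $G$, so $P_\kappa\notin\Delta$. For $\gamma<\alpha$, the set $P_\gamma$ consists of the sections of $P_\alpha$ of rank less than $\gamma$. So $\seq{P_\alpha:\alpha<\kappa}$ is a covering of $P_\kappa$ over $N$.

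\begin{theorem}\label{stationary}
The strong levels of this covering form a stationary subset of $\kappa$.
\end{theorem}

\begin{proof}
Suppose that $S$ is a club of weak levels. For $\alpha<\kappa$ let $\alpha'$ be the least member of $S$ above $\alpha$, and let
\[Z_\alpha=\{v:P_{\alpha'}\text{ has an }\OD_{A,v}\text{ code}\}\ne\emptyset.\]
Let $\varphi(u,y)$ be the least $\gamma$ with $y=\tp_\gamma(u)$, when there is one. The range of $\varphi$ is exactly the set of weak levels. By Fact~\ref{coding}(2) there are $e$ and $\psi$ such that, for every $\alpha\in S$,
\[Y_\alpha=\{v:\psi(v,e,Q_{<\alpha},Q_\alpha)\}\]
is a nonempty subset of $Z_\alpha$. The sets $Q_{<\alpha}$ and $Q_\alpha$ involve only the types at levels $\gamma\le\alpha$. So they are $\OD_{P_\alpha}$ in $N$.

Choose a real $z$ such that $e$, $S$, the covering, and a code for $P_{\min S}$ are all $\OD_{A,z}$. We prove by induction on $\alpha\in S\cup\{\kappa\}$ that $P_\alpha$ has an $\OD_{A,z}$ code.

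\textbf{Case 1:} the step from $\alpha$ to $\alpha'$. Let $c$ be an $\OD_{A,z}$ code for $P_\alpha$. Then $c^\R$ is another. By Lemma~\ref{few} it is a code on an ordinal below $\kappa$, so it belongs to $N$ by Fact~\ref{coding}. In $N$, the set $Y_\alpha$ is ordinal definable from $c^\R$ and $e$. By Fact~\ref{plus}(2) the same is true of some code for $Y_\alpha$. Since $N$ is a definable class, that code is $\OD_{A,z}$. As $\emptyset\ne Y_\alpha\subseteq Z_\alpha$, Lemma~\ref{merge} gives an $\OD_{A,z}$ code for $P_{\alpha'}$.

\textbf{Case 2:} $\alpha$ is a limit point of $S$. The sequence of least $\OD_{A,z}$ codes for the sets $P_\gamma$, $\gamma\in S\cap\alpha$, is itself $\OD_{A,z}$. It yields a code for their union $P_\alpha$.

At $\alpha=\kappa$ we obtain $P_\kappa\in\Delta$, a contradiction.
\end{proof}

\begin{theorem}[$\ZF+\DC_\R+\AD$]\label{mainthm}
Suppose that $A\subseteq\R$ is not $\infty$-Borel. Let $\Delta$ consist of the sets that are $\infty$-Borel in $L(A,\R)$, and let $N=L(\Delta,\R)$. Then
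\begin{enumerate}
\item every set in $\Delta$ is Suslin, and $\pow(\R)\cap N=\Delta$;
\item $N\models\AD^++\AD_\R+{}$``$\Theta$ is regular'';
\item in $N$, for stationarily many $\alpha<\Theta$, the sets of Wadge rank less than $\theta_{\alpha+1}$ are the sets of reals of an inner model of $\LSA$ whose largest Suslin cardinal is $\theta_\alpha=\alpha$.
\end{enumerate}
\end{theorem}

\begin{proof}
The model $L(A,\R)$ satisfies $\ZF+\DC+\AD$, and $A$ has no code in it. So we may assume that $V=L(A,\R)$. Theorem~\ref{suslin} and Corollary~\ref{model} give (1) and (2).

Let $\seq{\theta_\alpha}$ be the Solovay sequence of $N$. Since $N\models\AD_\R$, it has limit length \cite{So}. As $\kappa$ is regular, there is a club $C$ of $\alpha<\kappa$ such that $\theta_\alpha=\alpha$ and, for all $\gamma<\alpha$,
\begin{itemize}
\item $P_\gamma$ and $\{(u,y):y\le_T\tp_\gamma(u)\}$ have rank less than $\alpha$;
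\item $\gamma\le w(D(x))<\alpha$ for some $x\in G$;
\item every set of rank at most $\gamma$ is $\lambda$-Suslin for some $\lambda<\alpha$.
\end{itemize}
By Theorem~\ref{stationary}, it suffices to show that every strong $\alpha\in C$ is as in (3).

By Facts~\ref{wadge} and~\ref{coding}, $P_\alpha$ and $H_\alpha$ are projective in any set of rank at least $\alpha$. Also $w(P_\alpha)\ge\alpha$. Hence the class $\Lambda$ of sets of rank less than $\theta_{\alpha+1}$ consists of the sets that are ordinal definable in $N$ from $P_\alpha$ and a real. Let $M=L(\Lambda,\R)$. Each member of $M$ is ordinal definable in $N$ from a member of $\Lambda$, so $\pow(\R)\cap M=\Lambda$ and $\Theta^M=\theta_{\alpha+1}$. By Fact~\ref{plus}(1), $M\models\AD^+$.

All trees on ordinals below $\alpha$ belong to $M$. So every set of rank less than $\alpha$ is Suslin and co-Suslin in $M$. Suppose that some set of rank at least $\alpha$ were also Suslin and co-Suslin in $M$. By Fact~\ref{plus}(3), $H_\alpha$ would be Suslin in $M$, and leftmost branches would uniformize it by a function in $\Lambda$. This contradicts Lemma~\ref{strong}. So, by Fact~\ref{plus}(3) again, $\alpha$ is the largest Suslin cardinal of $M$.

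Finally, let $w(B)<\alpha$. A map of $\R$ onto $\alpha$ that is $\OD_B$ in $M$ would be $\OD_B$ in $N$, which is impossible because $\alpha=\theta_\alpha$. So $\alpha$ lies on the Solovay sequence of $M$, and $M\models\LSA$.
\end{proof}

\begin{corollary}[$\ZF+\DC_\R+\AD$]
Suppose that no inner model containing $\R$ satisfies clauses (2) and (3) of Theorem~\ref{mainthm}. This is so, for instance, if no such model satisfies $\LSA$. Then every set of reals is $\infty$-Borel, and every subset of $[\omega]^\omega$ is Ramsey.
\end{corollary}

\begin{proof}
The first assertion is immediate. For the second, let $c$ be a code for a subset of $[\omega]^\omega$. Over $L[c]$, some Mathias condition with empty stem decides whether the generic real is in $\B(c)$. Take a generic real below this condition. All its infinite subsets are generic below the same condition \cite{M}, so it is homogeneous for $\B(c)$.
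\end{proof}

Our last corollary needs no smallness assumption.

\begin{corollary}[$\ZF+\DC+\AD$]
Suppose that $V=L(A,\R)$ for some $A\subseteq\R$. Each of the following implies that all sets of reals are $\infty$-Borel:
\begin{enumerate}
\item some $\infty$-Borel set is not Suslin;
\item every wellordered union of $\infty$-Borel sets is $\infty$-Borel.
\end{enumerate}
\end{corollary}

\begin{proof}
If some set is not $\infty$-Borel, then neither is $A$, by Fact~\ref{LXR}. Theorem~\ref{suslin} then refutes (1), and the covering of $P_\kappa$ refutes (2).
\end{proof}

A full positive answer to (Q) would follow if codes could also be carried uniformly past the strong levels. We do not know how to do this.

\end{document}
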